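\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\def\dd{\partial}
\def\eps{\varepsilon}
\def\M{\mathbb M^n_K}
\def\ba{\mathbf a}
\def\C{\mathcal C}
\def\L{\mathcal L}
\DeclareMathOperator{\diver}{div}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Optimal Placement of a Spherical Obstacle in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Harrell, Kr\"oger and Kurata showed that, in domains with suitable reflection properties, a ball placed so as to minimize the first Dirichlet eigenvalue of its complement must touch the boundary. Henrot posed the same assertion for general domains as an open problem. We prove it for every convex domain of $\mathbb R^n$ and of $S^n$, $n\ge2$, and for every radius. In fact the eigenvalue has no interior local minimum as a function of the center. Analogous results hold for several balls and for soft obstacles. Without convexity the assertion is false in every dimension. The main tool is the two-point log-concavity estimate for the first eigenfunction that underlies the fundamental gap theorem.
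\end{abstract}
\maketitle

\section{Introduction}
For a bounded open set $G$ in a Riemannian manifold, let $\lambda_1(G)$ be the first Dirichlet eigenvalue of the Laplacian. Fix a domain $\Omega$ and a radius $r$ smaller than its inradius. Removing a ball $B_r(a)\subset\Omega$ raises the eigenvalue to
\[
\lambda(a)=\lambda_1\big(\Omega\setminus\overline{B_r(a)}\big),
\]
and the obstacle placement problem asks for the positions $a$ at which $\lambda$ is extremal.

When $\Omega$ is a disk, Hersch \cite{Hersch} proved that the concentric position is the maximum. When $\Omega$ is a ball, $\lambda$ decreases as the obstacle moves outward, see Ramm and Shivakumar \cite{RS}, Kesavan \cite{Kesavan} and \cite{HKK}, and see \cite{AA} for space forms. Harrell, Kr\"oger and Kurata \cite{HKK} used moving planes to show that $a$ is not a critical point if some hyperplane through $a$ reflects one side of $\Omega$ properly into the other. For sufficiently symmetric convex domains it follows that a minimizing ball touches $\dd\Omega$. For a general convex domain the method gives no information in the region that moving planes do not reach, called the heart in \cite{BMS}. As $r\to0$ the problem is governed by the first eigenfunction of $\Omega$ \cite{Flucher}. The location of maximizers is studied in \cite{GM}. Henrot \cite[\S3.5]{Henrot} lists as an open problem to prove, for a general domain, that $\lambda$ is minimal when the ball touches the boundary, and also asks where it is maximal. To our knowledge the first question has remained open even for convex plane domains.

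We answer that question here. Throughout, $n\ge2$, and $\M$ is $\mathbb R^n$ for $K=0$ and the unit sphere $S^n$ for $K=1$. A \emph{convex domain} is a bounded, open, geodesically convex set, with diameter $D<\pi$ if $K=1$. No boundary regularity is assumed. We write $\bar\lambda_1=\bar\lambda_1(n,D,K)>0$ for the first eigenvalue of the 1-dimensional model recalled in \S2. For $K=0$ it equals $\pi^2/D^2$.

\begin{theorem}\label{main}
Let $\Omega\subset\M$ be a convex domain with diameter $D$. At every critical point $a$ of $\lambda$ with $\overline{B_r(a)}\subset\Omega$,
\begin{equation}\label{main-est}
\Delta\lambda(a)\le-4\bar\lambda_1\big(\lambda(a)-\lambda_1(\Omega)\big)<0 .
\end{equation}
In particular $\lambda$ has no local minimum at such a position.
\end{theorem}

\begin{corollary}\label{touch}
For a convex domain $\Omega\subset\M$, the minimum of $\lambda(a)$ over all balls $B_r(a)\subset\Omega$ is attained, and every minimizing ball touches $\dd\Omega$.
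\end{corollary}

\begin{remark}
We do not determine the point of contact or the global maximizer. However, suppose that $\overline{B_r(o)}\subset\Omega$ and that the isometries preserving $\Omega$ and $o$ act irreducibly on $T_o\M$. Then $\nabla\lambda(o)=0$ and $\nabla^2\lambda(o)$ is a multiple of the metric. So \eqref{main-est} shows that $o$ is a nondegenerate local maximum, with no reflection symmetry needed.
\end{remark}

The conclusion extends to any number of balls, which may touch one another, and to the soft obstacles considered in \cite{HKK}.

\begin{theorem}\label{several}
Let $\Omega\subset\M$ be a convex domain.
\begin{enumerate}
\item Fix radii $r_1,\dots,r_k$. Consider $\lambda_1\big(\Omega\setminus\bigcup_i\overline{B_{r_i}(a_i)}\big)$ on the set of configurations of pairwise disjoint open balls in $\Omega$. At every local minimum at least one ball touches $\dd\Omega$.
\item Let $W\ge0$ be a bounded nonincreasing function on $[0,\infty)$ that vanishes on $[r,\infty)$ but not almost everywhere. Then the first Dirichlet eigenvalue of $-\Delta+W(d(\cdot,a))$ on $\Omega$ has no local minimum at a point $a$ with $\overline{B_r(a)}\subset\Omega$.
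\end{enumerate}
\end{theorem}

For general domains the answer is negative.

\begin{theorem}\label{counter}
For every $n\ge2$ there is a bounded connected smooth domain $\Omega\subset\mathbb R^n$ containing a closed unit ball such that, for $r=1$, no minimizing ball touches $\dd\Omega$.
\end{theorem}

Behind \eqref{main-est} is a differential inequality that holds at all positions.

\begin{theorem}\label{key}
Let $\Omega\subset\M$ be smooth and uniformly convex with diameter $D$. There is a locally bounded vector field $b$ on $\{a:\overline{B_r(a)}\subset\Omega\}$ such that
\[
\Delta\lambda+\langle b,\nabla\lambda\rangle\le-4\bar\lambda_1\big(\lambda-\lambda_1(\Omega)\big).
\]
\end{theorem}

The proof rests on the idea that Andrews and Clutterbuck \cite{AC} and Seto, Wang and Wei \cite{SWW} used for the fundamental gap. Division by the first eigenfunction $\phi_1$ of $\Omega$ replaces the Dirichlet condition on $\dd\Omega$ by the drift $2\nabla\log\phi_1$, and a two-point estimate controls this drift. We divide the eigenfunction of the perforated domain by $\phi_1$ and move the quotient together with the obstacle. The two-point estimate then enters three times: infinitesimally in the bulk, between the center of a ball and its boundary, and between the centers of different balls.

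Summing second variations over translations is a classical device. Baker, Loss and Stolz \cite{BLS} used it to prove a minimum principle for the position of a potential in a convex domain with \emph{Neumann} boundary condition. For log-concave measures, derivatives of an eigenfunction serve as test functions in work of Klartag, see \cite{BK}. Sun \cite{Sun} recently combined ground-state derivatives with log-concavity to prove Payne's nodal conjecture for convex domains in $\mathbb R^n$, and our bulk term is of the same kind. An obstacle produces an additional boundary term, which has no evident sign. The new step is to compare this term with $\nabla\lambda$ by means of the two-point estimate.

In \S2 we recall the 1-dimensional model and prove an identity for the quotient. In \S3 we derive the differential inequality for any number of balls, which includes Theorem~\ref{key}. In \S4 we remove the smoothness assumption and prove Theorems~\ref{main} and \ref{several} and Corollary~\ref{touch}. The example of Theorem~\ref{counter} is constructed in Appendix~\ref{example}.

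\section{The 1-dimensional model and the quotient of eigenfunctions}
Let $\bar\lambda_1(n,D,K)$ and $\bar\phi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of
\[
\phi''-(n-1)K\tan(s)\,\phi'+\lambda\phi=0\qquad\text{on }[-\tfrac D2,\tfrac D2],
\]
where the first order term is absent for $K=0$. The eigenvalue decreases with $D$. The eigenfunction is even and decreases on $[0,\frac D2]$. Hence $\psi=(\log\bar\phi_1)'$ satisfies
\[
\psi(0)=0,\qquad\psi'(0)=-\bar\lambda_1,\qquad\psi\le0\ \text{ on }[0,\tfrac D2).
\]
The next theorem is proved in \cite{AC} for $K=0$. For $K=1$ it is proved in \cite{SWW} when $D\le\frac\pi2$, and by He and Wei \cite{HW} when $D<\pi$.

\begin{theorem}\label{modulus}
Let $\Omega\subset\M$ be smooth and uniformly convex with diameter $D$, let $\phi_1>0$ be its first Dirichlet eigenfunction, and put $v=\log\phi_1$. If $\gamma:[0,d]\to\Omega$ is a unit speed minimizing geodesic, then
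\begin{equation}\label{two-point}
\langle\nabla v(\gamma(d)),\gamma'(d)\rangle-\langle\nabla v(\gamma(0)),\gamma'(0)\rangle\le2\psi(\tfrac d2)\le0 .
\end{equation}
In the limit $d\to0$ this gives
\begin{equation}\label{hess}
\nabla^2v\le-\bar\lambda_1\,\mathrm{id}.
\end{equation}
\end{theorem}

For the rest of this section and in \S3, $\Omega$ is as in Theorem~\ref{modulus} and $\rho=\phi_1^2$. We consider configurations $\ba=(a_1,\dots,a_k)$ for which the closures of the balls $B_i=B_{r_i}(a_i)$ are pairwise disjoint and lie in $\Omega$. Then $A=\Omega\setminus\bigcup_i\overline{B_i}$ is connected. Let $u>0$ be its first eigenfunction, with $\int u^2=1$, and set
\[
\lambda(\ba)=\lambda_1(A),\qquad\Gamma=\lambda(\ba)-\lambda_1(\Omega)>0 .
\]
On $\dd B_i$ let $\nu$ be the unit normal pointing out of $B_i$. For $x\in\dd B_i$, let $\theta(x)\in T_{a_i}\M$ be the unit initial velocity of the radial geodesic from $a_i$ to $x$.

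Since the eigenvalue is simple, $\lambda$ and $u$ depend smoothly on $\ba$. One sees this by pulling back with diffeomorphisms that are the identity near $\dd\Omega$, so it requires no regularity of $\dd\Omega$. By Hadamard's formula \cite[\S5.7]{HP}, \cite{EI}, moving $B_i$ along a Killing field $Y$ changes $\lambda$ at the rate $\int_{\dd B_i}|\nabla u|^2\langle Y,\nu\rangle$. The quantity $\langle Y,\gamma'\rangle$ is constant along any geodesic $\gamma$, so $\langle Y,\nu\rangle=\langle Y(a_i),\theta\rangle$. Therefore the gradient of $\lambda$ with respect to $a_i$ is
\begin{equation}\label{hadamard}
\nabla_i\lambda=\int_{\dd B_i}|\nabla u|^2\,\theta .
\end{equation}

For every Lipschitz function $h$, testing the equation of $\phi_1$ with $\phi_1h^2$ gives
\begin{equation}\label{transform}
\int_\Omega|\nabla(\phi_1h)|^2-\lambda_1(\Omega)\int_\Omega(\phi_1h)^2=\int_\Omega\rho\,|\nabla h|^2 .
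\end{equation}
Now put
\[
w=\frac u{\phi_1},\qquad E=|\nabla w|^2-\Gamma w^2 .
\]
By the Hopf lemma $\nabla\phi_1\ne0$ on $\dd\Omega$, so $w$ is smooth on $\overline A$. It vanishes on each $\dd B_i$ and satisfies
\begin{equation}\label{w-eq}
\diver(\rho\nabla w)=-\Gamma\rho w,\qquad\int_A\rho w^2=1,\qquad\int_A\rho|\nabla w|^2=\Gamma .
\end{equation}

\begin{lemma}\label{rellich}
We have
\[
\int_AE\,\Delta\rho=4\int_A\rho\,\nabla^2v(\nabla w,\nabla w)+2\sum_{i=1}^k\int_{\dd B_i}|\nabla u|^2\langle\nabla v,\nu\rangle .
\]
\end{lemma}
\begin{proof}
Let $X=\nabla v$, so that $2\diver(\rho X)=\Delta\rho$. By \eqref{w-eq},
\begin{align*}
\diver(\rho EX)&=E\diver(\rho X)+2\rho\,\nabla^2w(X,\nabla w)-2\Gamma\rho w\langle X,\nabla w\rangle,\\
\diver\big(\rho\langle X,\nabla w\rangle\nabla w\big)&=\rho\,\nabla^2v(\nabla w,\nabla w)+\rho\,\nabla^2w(X,\nabla w)-\Gamma\rho w\langle X,\nabla w\rangle .
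\end{align*}
Hence the vector field $P=\rho EX-2\rho\langle X,\nabla w\rangle\nabla w$ satisfies
\begin{equation}\label{divP}
\diver P=\tfrac12E\,\Delta\rho-2\rho\,\nabla^2v(\nabla w,\nabla w).
\end{equation}
Since $\rho X=\phi_1\nabla\phi_1$, the field $P$ is smooth on $\overline A$ and vanishes on $\dd\Omega$. On $\dd B_i$ we have $w=0$, $\nabla w=|\nabla w|\nu$ and $\rho|\nabla w|^2=|\nabla u|^2$. Thus $\langle P,\nu\rangle=-|\nabla u|^2\langle X,\nu\rangle$ there. The outer normal of $A$ along $\dd B_i$ is $-\nu$, and the divergence theorem gives the claim.
\end{proof}

\section{A differential inequality for the first eigenvalue}
Let $\{Y_\alpha\}$ be the coordinate fields $\dd_p$ if $K=0$, and the rotation fields $x_p\dd_q-x_q\dd_p$, $1\le p<q\le n+1$, if $K=1$. These are Killing fields with
\[
|Y_\alpha|\le1,\qquad\sum_\alpha Y_\alpha^2=\Delta\ \text{ on functions}.
\]
Let $\hat Y_\alpha=\sum_i\langle Y_\alpha(a_i),\nabla_i\rangle$ be the induced field on configurations. It moves all the balls by the same isometry. Define
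\begin{equation}\label{operator}
\L=\sum_\alpha\hat Y_\alpha^2+4\sum_\alpha m_\alpha\hat Y_\alpha-2\sum_{i=1}^k\langle\nabla v(a_i),\nabla_i\rangle,\qquad m_\alpha(\ba)=\int_Au^2\,Y_\alpha v .
\end{equation}
Since $u\nabla v=\nabla u-\phi_1\nabla w$, we have
\begin{equation}\label{m-bound}
|m_\alpha|\le\|u\nabla v\|_{L^2}\le\sqrt\lambda+\sqrt\Gamma\le2\sqrt\lambda .
\end{equation}

\begin{theorem}\label{ineq}
In the setting of \S2,
\[
\L\lambda\le-4\bar\lambda_1\Gamma+4\sum_{i=1}^k\psi\big(\tfrac{r_i}2\big)\int_{\dd B_i}|\nabla u|^2\le-4\bar\lambda_1\Gamma .
\]
\end{theorem}

We begin with an upper bound for the second derivative of $\lambda$ along a rigid motion.

\begin{lemma}\label{second}
For each $\alpha$,
\[
\hat Y_\alpha^2\lambda+4m_\alpha\hat Y_\alpha\lambda\le\int_AE\;Y_\alpha^2\rho .
\]
\end{lemma}
\begin{proof}
Write $Y=Y_\alpha$, and let $R_t$ be its flow. Extend $w$ by zero to the balls, and smoothly across $\dd\Omega$, to a compactly supported Lipschitz function on $\M$. Then $E$ extends to a bounded function with compact support that vanishes in the balls. Extend $\rho$ by zero outside $\Omega$. Since $\rho$ and $\nabla\rho$ vanish on $\dd\Omega$, the extension is $C^{1,1}$.

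For small $|t|$, the function $\phi_1\cdot(w\circ R_{-t})$ is Lipschitz and vanishes on $\dd\Omega$ and on the balls of the configuration $R_t\ba$. We use it in the Rayleigh quotient, apply \eqref{transform}, and change variables by the isometry $R_t$. This gives
\begin{equation}\label{compare}
\lambda(R_t\ba)-\lambda(\ba)\le\frac{N(t)}{M(t)},\qquad N(t)=\int E\,(\rho\circ R_t),\quad M(t)=\int w^2\,(\rho\circ R_t).
\end{equation}
By \eqref{w-eq}, $N(0)=0$ and $M(0)=1$.

The quotients $t^{-2}(\rho\circ R_t-\rho-t\,Y\rho)$ are uniformly bounded, and off $\dd\Omega$ they converge to $\frac12Y^2\rho$. By dominated convergence,
\[
N(t)=tN_1+\tfrac12t^2N_2+o(t^2),\qquad N_1=\int_AE\,Y\rho,\quad N_2=\int_AE\,Y^2\rho .
\]
Since $w^2\,Y\rho=2u^2\,Yv$, we also have $M(t)=1+2m_\alpha t+o(t)$. Therefore
\[
\frac{N(t)}{M(t)}=tN_1+\tfrac12t^2\,(N_2-4m_\alpha N_1)+o(t^2).
\]
The left side of \eqref{compare} is smooth in $t$, and \eqref{compare} holds for both signs of $t$. It follows that $\hat Y\lambda=N_1$ and $\hat Y^2\lambda\le N_2-4m_\alpha N_1$.
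\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Sum Lemma~\ref{second} over $\alpha$ and apply Lemma~\ref{rellich} to obtain
\begin{equation}\label{summed}
\sum_\alpha\big(\hat Y_\alpha^2\lambda+4m_\alpha\hat Y_\alpha\lambda\big)\le4\int_A\rho\,\nabla^2v(\nabla w,\nabla w)+2\sum_i\int_{\dd B_i}|\nabla u|^2\langle\nabla v,\nu\rangle .
\end{equation}
By \eqref{hess} and \eqref{w-eq}, the first term on the right is at most $-4\bar\lambda_1\Gamma$.

For the second term, note that $v$ is defined on all of $\Omega$, including the obstacles. We may therefore apply \eqref{two-point} to the radial geodesic from $a_i$ to $x\in\dd B_i$. Its initial velocity is $\theta(x)$ and its final velocity is $\nu(x)$, so
\[
\langle\nabla v(x),\nu(x)\rangle\le\langle\nabla v(a_i),\theta(x)\rangle+2\psi\big(\tfrac{r_i}2\big).
\]
Multiply by $|\nabla u|^2$ and integrate over $\dd B_i$. By \eqref{hadamard},
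\[
\int_{\dd B_i}|\nabla u|^2\langle\nabla v,\nu\rangle\le\langle\nabla v(a_i),\nabla_i\lambda\rangle+2\psi\big(\tfrac{r_i}2\big)\int_{\dd B_i}|\nabla u|^2 .
\]
Substituting this into \eqref{summed} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
For $k=1$ we have $\L=\Delta+\langle b,\nabla\rangle$, where $b=4\sum_\alpha m_\alpha Y_\alpha-2\nabla v$. This field is locally bounded by \eqref{m-bound}.
\end{proof}

\section{Minimum principle}
\subsection{Hard obstacles}
In this section $\Omega\subset\M$ is an arbitrary convex domain with diameter $D$, and $\bar\lambda_1=\bar\lambda_1(n,D,K)$. Let
\[
\C=\{\ba:\ B_{r_i}(a_i)\subset\Omega\text{ for all }i,\quad d(a_i,a_l)\ge r_i+r_l\text{ for }i\ne l\}.
\]
This set is compact. On $\C$ put $\lambda(\ba)=\lambda_1\big(\Omega\setminus\bigcup_i\overline{B_{r_i}(a_i)}\big)$. Then $\lambda(\ba)>\lambda_1(\Omega)$, because the first eigenfunction of $\Omega$ does not vanish on the balls.

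Choose an increasing exhaustion of $\Omega$ by smooth uniformly convex domains $\Omega_j$. For $K=1$ this reduces to the Euclidean case. Indeed, $\overline\Omega$ lies in an open hemisphere, and central projection preserves both convexity and positivity of the second fundamental form. Let $\lambda^j(\ba)$ be the first eigenvalue of $\Omega_j$ with the closed balls of centers $a_i$ and radii $(1-\frac1j)r_i$ removed.

\begin{lemma}\label{semi}
If $\ba^j\to\ba$ in $\C$, then
\[
\limsup_j\lambda^j(\ba)\le\lambda(\ba)\le\liminf_j\lambda^j(\ba^j).
\]
Moreover $\lambda$ is lower semicontinuous on $\C$.
\end{lemma}
\begin{proof}
A function in $C_c^\infty\big(\Omega\setminus\bigcup_i\overline{B_{r_i}(a_i)}\big)$ is admissible for $\lambda^j(\ba)$ when $j$ is large. This gives the first inequality.

For the second, we may pass to a subsequence along which $\lambda^j(\ba^j)$ converges to the lower limit and is bounded. Extend the normalized eigenfunctions by zero. A further subsequence converges weakly in $H_0^1(\Omega)$ and strongly in $L^2$ to a function $u\ge0$. This function has $\int u^2=1$ and vanishes a.e.\ on each $B_{r_i}(a_i)$, so it belongs to $H^1_0\big(\M\setminus\overline{B_{r_i}(a_i)}\big)$ for each $i$.

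A nonnegative function in $H_0^1(G_1)\cap H_0^1(G_2)$ lies in $H_0^1(G_1\cap G_2)$, as one sees by taking the minimum of two approximating sequences. Hence $u$ is admissible for $\lambda(\ba)$, and weak lower semicontinuity of the energy gives the second inequality. The same argument applied to $\lambda(\ba^j)$ proves the last assertion.
\end{proof}

The next proposition is the form of Theorem~\ref{ineq} that survives when $\dd\Omega$ is not smooth and the balls touch one another.

\begin{proposition}\label{test}
Let $\ba^0\in\C$ be a configuration in which no ball touches $\dd\Omega$. Let $p$ be a $C^2$ function near $\ba^0$ in $(\M)^k$ with $dp(\ba^0)=0$. If $\lambda+p$ has a strict local minimum on $\C$ at $\ba^0$, then
\[
\sum_\alpha\hat Y_\alpha^2p(\ba^0)\ge4\bar\lambda_1\big(\lambda(\ba^0)-\lambda_1(\Omega)\big).
\]
\end{proposition}
\begin{proof}
Choose a compact neighborhood $U$ of $\ba^0$ in $(\M)^k$ with two properties. First, $\ba^0$ is the only minimizer of $\lambda+p$ on $\C\cap U$. Second, the balls of all configurations in $U$ lie in a fixed compact subset of $\Omega$.

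For large $j$ and $\ba\in\C\cap U$, the shrunken closed balls are pairwise disjoint and lie in $\Omega_j$. Thus $\lambda^j$ is smooth near $\C\cap U$, and Theorem~\ref{ineq} applies to it. Denote the corresponding function $v$ and operator \eqref{operator} by $v_j$ and $\L_j$. The diameter of $\Omega_j$ is at most $D$, so
\begin{equation}\label{Lj}
\L_j\lambda^j\le-4\bar\lambda_1\big(\lambda^j-\lambda_1(\Omega_j)\big)\qquad\text{on }\C\cap U .
\end{equation}

Let $\ba^j$ minimize $F_j=\lambda^j+p$ on $\C\cap U$. By Lemma~\ref{semi}, any limit point $\ba^*$ of this sequence satisfies $(\lambda+p)(\ba^*)\le(\lambda+p)(\ba^0)$. Hence $\ba^j\to\ba^0$, and the same lemma gives $\lambda^j(\ba^j)\to\lambda(\ba^0)$. In particular $\ba^j$ lies in the interior of $U$ for large $j$.

We now use two kinds of motion that stay in $\C\cap U$. Small rigid motions preserve the distances between centers, so at $\ba^j$,
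\[
\hat Y_\alpha F_j=0,\qquad\hat Y_\alpha^2F_j\ge0 .
\]
Next let every center flow along $-\nabla v_j$ for a short positive time. By the first variation of distance and \eqref{two-point}, the distance between any two centers does not decrease. This motion therefore also stays in $\C\cap U$, and at $\ba^j$,
\[
-\sum_i\langle\nabla v_j(a_i^j),\nabla_iF_j\rangle\ge0 .
\]
Together these relations give $\L_jF_j(\ba^j)\ge0$. With \eqref{Lj} we get
\begin{equation}\label{Lp}
\L_jp(\ba^j)\ge4\bar\lambda_1\big(\lambda^j(\ba^j)-\lambda_1(\Omega_j)\big).
\end{equation}

The first order coefficients of $\L_j$ at $\ba^j$ are bounded uniformly in $j$. For the $m_\alpha$ this is \eqref{m-bound}. For $\nabla v_j$ it holds because the normalized first eigenfunctions of $\Omega_j$ converge in $C^1_{\rm loc}(\Omega)$ to the positive first eigenfunction of $\Omega$. Since $dp(\ba^j)\to0$, the left side of \eqref{Lp} tends to $\sum_\alpha\hat Y_\alpha^2p(\ba^0)$. Finally $\lambda_1(\Omega_j)\to\lambda_1(\Omega)$, and the claim follows.
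\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{touch}]
Here $k=1$ and $\sum_\alpha\hat Y_\alpha^2=\Delta$. Let $a^0$ be a critical point of $\lambda$ with $\overline{B_r(a^0)}\subset\Omega$. Since $\lambda$ is smooth near $a^0$, Proposition~\ref{test} applies to $p=d(\cdot,a^0)^4-\lambda$. We have $\Delta p(a^0)=-\Delta\lambda(a^0)$, which gives \eqref{main-est}. At a local minimum we would have $\Delta\lambda\ge0$, so there is none.

By Lemma~\ref{semi}, $\lambda$ attains its minimum on the compact set $\C$. By what we just proved, a minimizing ball touches $\dd\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{several}(1)]
Suppose that $\ba^0$ is a local minimum in which no ball touches $\dd\Omega$. Apply Proposition~\ref{test} to $p(\ba)=\sum_id(a_i,a_i^0)^4$. The first and second derivatives of $p$ vanish at $\ba^0$. We obtain $\lambda(\ba^0)\le\lambda_1(\Omega)$, a contradiction.
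\end{proof}

\subsection{Soft obstacles}
The argument is the same, with the measure $|\nabla u|^2\,dS$ on the sphere replaced by a measure on the ball.

\begin{proof}[Proof of Theorem~\ref{several}(2)]
First let $\Omega$ be smooth and uniformly convex, and let $W$ be smooth and constant near $0$. Put $V=W(d(\cdot,a))$. Let $\lambda(a)$ and $u>0$ be the first eigenvalue and normalized eigenfunction of $-\Delta+V$ on $\Omega$. Define $w$, $\Gamma$ and $\L$ as before, with $k=1$ and $A=\Omega$, and set
\[
E=|\nabla w|^2+(V-\Gamma)w^2,\qquad d\sigma=|W'(d(x,a))|\,u^2\,dx,\qquad\nu=\nabla d(\cdot,a).
\]
Then $\diver(\rho\nabla w)=(V-\Gamma)\rho w$ and $\int\rho E=0$. First order perturbation theory replaces \eqref{hadamard} by $\nabla\lambda=\int\theta\,d\sigma$.

Lemma~\ref{second} holds with the same proof, since $V$ moves with $w$. The right side of \eqref{divP} acquires the extra term $u^2\langle\nabla v,\nabla V\rangle$. Therefore
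\[
\int_\Omega E\,\Delta\rho=4\int_\Omega\rho\,\nabla^2v(\nabla w,\nabla w)+2\int\langle\nabla v,\nu\rangle\,d\sigma .
\]
Along each radial geodesic, \eqref{two-point} gives $\langle\nabla v,\nu\rangle\le\langle\nabla v(a),\theta\rangle$. Using also \eqref{hess} and \eqref{transform}, we obtain
\begin{equation}\label{soft}
\L\lambda\le-4\bar\lambda_1\Big(\int_\Omega|\nabla u|^2-\lambda_1(\Omega)\Big).
\end{equation}
The bound $|m_\alpha|\le2\sqrt\lambda$ remains valid because $V\ge0$.

Now let $\Omega$ and $W$ be general, and suppose that $a^0$ is a local minimum with $\overline{B_r(a^0)}\subset\Omega$. Take $\Omega_j$ as above. Take uniformly bounded, smooth, nonincreasing $W_j\ge0$ that are constant near $0$, vanish on $[r,\infty)$, and converge to $W$ at its points of continuity in $(0,\infty)$. If $a^j\to a$, then $W_j(d(\cdot,a^j))\to W(d(\cdot,a))$ boundedly a.e. Hence the two inequalities of Lemma~\ref{semi} hold for the corresponding eigenvalues.

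Repeat the proof of Proposition~\ref{test} with $p=d(\cdot,a^0)^4$, using \eqref{soft} in place of \eqref{Lj}. The eigenfunctions at the minimizers $a^j$ converge weakly in $H^1_0(\Omega)$ to the eigenfunction $u$ at $a^0$. In the limit we find $\int|\nabla u|^2\le\lambda_1(\Omega)$. So $u$ is a first eigenfunction of $-\Delta$ on $\Omega$, and $W(d(\cdot,a^0))$ is a.e.\ constant on $\Omega$. This is impossible, since that function vanishes near $\dd\Omega$ but not almost everywhere.
\end{proof}

\appendix
\section{A nonconvex example}\label{example}
We prove Theorem~\ref{counter}. The domain consists of a ball joined to a surrounding shell by narrow passages, as in the nodal line counterexample of \cite{HHN}. In this appendix $B_s$ is the ball of radius $s$ about the origin.

Let $T=\{2<|x|<3\}$ and $\Lambda=\lambda_1(T)$. Let $\Lambda'$ be the lowest Dirichlet eigenvalue of $T$ among functions odd in $x_1$. Since $T$ is connected, $\Lambda'>\Lambda$. For a function $z$ defined outside $B_1$, write
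\[
q(z)=\int|\nabla z|^2-(n-1)\int_{\dd B_1}z^2 .
\]
Let $S=\{1<|x|<1+\delta\}$. If $z\in H^1(S)$ vanishes on $\dd B_{1+\delta}$, integration along rays gives
\[
\int_{\dd B_1}z^2\le\delta\int_S|\nabla z|^2,\qquad\int_Sz^2\le\delta^2(1+\delta)^{n-1}\int_S|\nabla z|^2 .
\]
We fix $\delta\in(0,\frac12)$ so small that $q(z)\ge\Lambda'\int_Sz^2$ for all such $z$.

Join $B_{1+\delta}$ to $T$ by $2n$ thin tubes along the coordinate axes and round the corners. This produces smooth connected domains $\Omega_\eps\subset B_3$, invariant under signed permutations of the coordinates, such that
\[
B_{1+\delta}\cup T\subset\Omega_\eps,\qquad\big|\Omega_\eps\setminus(B_{1+\delta}\cup T)\big|\le\eps .
\]
Put $A_\eps=\Omega_\eps\setminus\overline{B_1}$.

\begin{lemma}\label{odd}
For small $\eps$, we have $q(z)>\Lambda\int z^2$ for every nonzero $z\in H^1(A_\eps)$ that vanishes on $\dd\Omega_\eps$ and is odd in one coordinate.
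\end{lemma}
\begin{proof}
By symmetry we may take the coordinate to be $x_1$. Suppose there are such functions $z_\eps$, for a sequence $\eps\to0$, with $\int z_\eps^2=1$ and $q(z_\eps)\le\Lambda$. Extend them by zero to $G=B_4\setminus\overline{B_1}$. The trace inequality
\[
(n-1)\int_{\dd B_1}z^2\le\tfrac12\int_G|\nabla z|^2+C\int_Gz^2
\]
shows that they are bounded in $H^1(G)$. A subsequence converges weakly in $H^1(G)$, and strongly in $L^2(G)$ and $L^2(\dd B_1)$, to a function $z$ that is odd in $x_1$. It satisfies $\int z^2=1$ and $q(z)\le\Lambda$, and it vanishes a.e.\ outside $S\cup T$. Treating $S$ and $T$ separately gives $q(z)\ge\Lambda'>\Lambda$, a contradiction.
\end{proof}

Fix such an $\eps$, and let $\mu(a)=\lambda_1\big(\Omega_\eps\setminus\overline{B_1(a)}\big)$. Since $T\subset A_\eps$, we have $\mu(0)\le\Lambda$.

\begin{lemma}\label{locmin}
The origin is a strict local minimum of $\mu$.
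\end{lemma}
\begin{proof}
By symmetry $\nabla\mu(0)=0$ and $\nabla^2\mu(0)$ is a multiple of the identity. It therefore suffices to show that $\Delta\mu(0)>0$.

Let $u_t$ be the normalized positive eigenfunction for the center $te_i$. Put $u=u_0$ and $z_i=-\dd_tu_t|_{t=0}$, and let $g=\dd_\nu u>0$ on $\dd B_1$. The function $z_i$ is odd in $x_i$ and vanishes on $\dd\Omega_\eps$. Since $\dd_i\mu(0)=0$, it solves $\Delta z_i+\mu(0)z_i=0$ in $A_\eps$. Differentiating the identity $u_t(y+te_i)=0$ for $y\in\dd B_1$ gives $z_i=g\nu_i$ on $\dd B_1$. In particular $z_i\ne0$.

By \eqref{hadamard}, $\dd_i\mu(te_i)=\int_{\dd B_1}|\nabla u_t(y+te_i)|^2\nu_i$. Differentiating once more,
\[
\dd_i^2\mu(0)=2\int_{\dd B_1}g\nu_i\,\big(\dd_\nu\dd_iu-\dd_\nu z_i\big).
\]
Green's formula gives $-\int_{\dd B_1}z_i\,\dd_\nu z_i=\int_{A_\eps}\big(|\nabla z_i|^2-\mu(0)z_i^2\big)$. On $\dd B_1$ we have $u=\Delta u=0$, so there
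\[
\sum_i\nu_i\,\dd_\nu\dd_iu=\nabla^2u(\nu,\nu)=-(n-1)g,\qquad\sum_iz_i^2=g^2 .
\]
Summing over $i$ and applying Lemma~\ref{odd}, we find
\[
\Delta\mu(0)=2\sum_{i=1}^n\Big(q(z_i)-\mu(0)\int_{A_\eps}z_i^2\Big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
By Lemma~\ref{locmin} there is $s\in(0,\delta)$ with $\mu(a)>\mu(0)$ for $0<|a|\le s$. We confine the obstacle to this range by removing very small balls from $\Omega_\eps$.

The set of $a$ with $|a|\ge s$ and $B_1(a)\subset\Omega_\eps$ is compact, and each such ball $B_1(a)$ contains a point outside $\overline{B_1}$. Hence there are finitely many points $p_1,\dots,p_N\in A_\eps$ such that each of these balls contains at least one $p_l$. Choose $\tau\in(0,s)$ so that $\overline{B_{1+2\tau}}$ lies in $\Omega_\eps$ and contains no $p_l$. For small $\eta\in(0,\tau)$, the domain
\[
\Omega=\Omega_\eps\setminus\bigcup_l\overline{B_\eta(p_l)}
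\]
is smooth and connected and contains $\overline{B_{1+\tau}}$.

Every unit ball $B_1(a)\subset\Omega$ has $|a|<s$, and if it touches $\dd\Omega$ then $|a|\ge\tau$. For a touching ball, domain monotonicity gives
\[
\lambda_1\big(\Omega\setminus\overline{B_1(a)}\big)\ge\min_{\tau\le|a'|\le s}\mu(a')>\mu(0),
\]
and the middle term does not depend on $\eta$. Points have zero capacity for $n\ge2$, so $\lambda_1(\Omega\setminus\overline{B_1})\to\mu(0)$ as $\eta\to0$. For small $\eta$ the centered ball therefore gives a strictly smaller eigenvalue than every ball that touches $\dd\Omega$.
\end{proof}

\end{document}
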